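\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbf{R}}
\def\B{\mathbb{B}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bz{\mathbf{z}}
\def\by{\mathbf{y}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\sgn{\operatorname{sgn}}
\def\Div{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}}

\begin{document}
\title{On uniqueness and continuous dependence for\\ $p$-harmonic map heat flows for $1\le p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
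\maketitle

\begin{abstract}
The well-posedness of the $p$-harmonic map heat flow into spheres is studied, with emphasis on the case $p=1$ used in color image denoising. The $1$-harmonic map heat flow from a disc into $S^2$ is shown to be ill-posed even for smooth data. There is a $C^\infty$ datum with a continuum of solutions. All of them satisfy the energy identity and are classical except at one point of space-time, and each is a limit of everywhere smooth solutions whose data converge to the given datum in $C^\infty$. Hence no admissibility condition that accepts smooth solutions and is stable under limits can restore uniqueness. The same holds for every $1\le p<\infty$ when the dimensions of the domain and of the sphere exceed $p$. On an interval, in contrast, the $1$-harmonic map heat flow is proved to be well-posed for all $BV$ data without antipodal jumps.
\end{abstract}

\section{Introduction}\label{sec-1}

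Let $\Omega\subset\R^m$ be a bounded Lipschitz domain with outer normal $\mathbf n$, and let $1\le p<\infty$. Among maps from $\Omega$ into the unit sphere $S^{n-1}\subset\R^n$, the steepest descent of the energy
\begin{equation}\label{e1.1}
E_p(\bv):=\frac1p\int_\Omega|\nabla\bv|^p\,dx
\end{equation}
in the $L^2$ metric is the {\em $p$-harmonic map heat flow}
\begin{alignat}{2}
\bu_t-\Div\bigl(|\nabla\bu|^{p-2}\nabla\bu\bigr)&=|\nabla\bu|^p\bu,\quad |\bu|=1
&&\qquad\text{in }\Omega_T:=\Omega\times(0,T),\label{e1.2}\\
|\nabla\bu|^{p-2}\nabla\bu\,\mathbf n&=0&&\qquad\text{on }\p\Omega\times(0,T),\label{e1.3}\\
\bu&=\bu_0&&\qquad\text{on }\Omega\times\{0\}.\label{e1.4}
\end{alignat}
Global weak solutions were constructed by Chen \cite{C} for $p=2$, by Chen, Hong and Hungerb\"uhler \cite{CHH} for $p>2$, and by Misawa \cite{M} for $1<p<2$.

The case $p=1$, $m=2$, $n=3$ is a model for denoising the chromaticity of a color image \cite{TSC}. With this application in mind, Barrett, Feng and Prohl \cite{BFP} proposed a common treatment of all $1\le p<\infty$, a notion of $BV$ solution for $p=1$, and a finite element method whose convergence is asserted along subsequences. Their energy contains a fidelity term $\frac\lambda2\int|\bv-\mathbf g|^2$ with $|\mathbf g|\le1$. This term is constant when $\mathbf g=0$, so \eqref{e1.2}--\eqref{e1.4} is a special case of their problem. At the end of \cite[Section 6]{BFP} they conjecture that solutions are not unique for $p=1$. Giacomelli, Maz\'on and Moll \cite{GMM} later identified the equation on the jump set and proved existence for maps into a hyperoctant. Giacomelli, {\L}asica and Moll proved that Lipschitz solutions are unique and exist locally on convex domains \cite{GLM1}. They also proved global existence on an interval for $BV$ data without antipodal jumps \cite{GLM2}, and left uniqueness open for positively curved targets. Finite time blow-up under Dirichlet conditions was shown in \cite{GM} for $p=1$ and in \cite{IM} for $1<p<2$.

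For $p>1$, weak solutions are known not to be unique \cite{Co,Hu}. The case $p=2$ is the best understood. For $m=2$, uniqueness is restored by asking that the energy does not increase \cite{Fr}. For $3\le m\le6$, Ilmanen \cite{I} described a mechanism that respects such conditions: a self-similar solution shrinks to a cone, and several self-similar solutions expand from that cone. On $\R^m$, with infinite energy, this is made rigorous by the work of Fan \cite{Fan} and of Germain and Rupflin \cite{GR}. Biernat and Bizo\'n \cite{BB} studied it formally and numerically, and Germain, Ghoul and Miura \cite{GGM} obtained two stable solutions from singular data. See \cite{FM} for the semilinear heat equation. Such examples do not decide whether approximation by smooth solutions singles out one continuation, and that is the question which matters for computation.

This paper has two aims. The first is to answer that question negatively, for all $p$ at once. For $p=1$, Theorem \ref{thm6.1} gives a smooth map $\bu_0$ from the disc into $S^2$ and a continuum of solutions issuing from it. They are classical except at one point of space-time and they satisfy the energy identity. Moreover, {\em each of them is a limit of solutions that are smooth on all of $\overline{\Omega}_T$ and whose initial data tend to $\bu_0$ in $C^\infty$}. This proves the conjecture of \cite{BFP} in a form that does not depend on any notion of $BV$ solution. It also shows that the classical solution operator has no continuous extension, and that a convergent numerical method can be steered to any of these solutions by vanishing perturbations of the datum. The theorem holds whenever $m>p$ and $n-1>p$. The second aim is to show that for $p=1$ the condition $m>1$ is sharp. Theorem \ref{thm7.1} gives uniqueness and H\"older continuous dependence on an interval for all $BV$ data without antipodal jumps. This answers the question of \cite{GLM2} for spheres, in the class of solutions with nonincreasing energy.

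Let us describe the ideas. For rotationally symmetric maps, a stereographic variable turns the flow into a scalar equation that is parabolic even for $p=1$. Following Ilmanen's scenario, we find one shrinking and two expanding self-similar solutions with a common cone. We transfer them to the ball by adjusting finitely many modes of the initial datum. This device is familiar in blow-up theory; see \cite{St} for Ricci flow and \cite{AKS} for finite codimension stability when $p=2$. The main new step comes next. We perturb the datum so that it crosses the singular solution, and also a slightly delayed copy of it, at most once. By Sturm's principle \cite{Ma} both properties persist. If the perturbed solution ends up below the singular one near the center, it must have stayed below both near the center until their singular times. These times differ, so it is bounded. We can therefore prescribe its final value by a shooting argument without ever meeting a singularity. On an interval the proof is of a different nature. It rests on an exact system of identities for two solutions, a Riccati weight, and an Osgood inequality.

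Section \ref{sec-2} contains the reduction to a scalar equation, and Section \ref{sec-3} the a priori estimates for it. The self-similar solutions are constructed in Section \ref{sec-4} and transferred to the ball in Section \ref{sec-5}. Ill-posedness is proved in Section \ref{sec-6}. Section \ref{sec-7}, which can be read independently, treats $m=p=1$.

\section{Preliminaries}\label{sec-2}

In Sections \ref{sec-2}--\ref{sec-6} we fix $p\ge1$ and an integer $k$ with
\begin{equation}\label{e2.1}
p<k<p+2+2\sqrt p,
\end{equation}
and we set $\kappa:=k-1$. The smallest integer $k>p$ is always admissible. For $k>p$, the upper bound is equivalent to $(k-p)^2<4\kappa$. The letters $c$ and $C$ denote positive constants that may change from line to line.

For $x\in\R^k$ let $r=|x|$ and $\tau=\log r$. The map $\bu=(\frac xr\sin h,\cos h)$, with $h=h(r,t)\in(0,\pi)$, solves \eqref{e1.2} for $r>0$ if and only if
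\begin{equation}\label{e2.2}
r^ph_t=\p_\tau\bigl(V^{\frac p2-1}q\bigr)+V^{\frac p2-1}\bigl((k-p)q-\kappa\sin h\cos h\bigr),
\qquad q:=h_\tau,\quad V:=q^2+\kappa\sin^2h .
\end{equation}
We introduce $z$, $\chi$ and $\sigma$ by
\begin{equation}\label{e2.3}
\tan\frac h2=re^z,\qquad \chi:=1+rz_r,\qquad \sigma:=\frac{\sin h}r=\frac{2}{e^{-z}+r^2e^{z}} .
\end{equation}
Then $q=\chi\sin h$, $h_t=z_t\sin h$ and $|\nabla\bu|^2=\sigma^2(\chi^2+\kappa)$. Equation \eqref{e2.2} becomes
\begin{equation}\label{e2.4}
z_t=\omega\bigl[A(\chi)\chi_\tau+G(\chi,h)\bigr],\qquad \omega:=r^{-2}\sigma^{p-2},
\end{equation}
where
\[
A:=(\chi^2+\kappa)^{\frac p2-2}\bigl((p-1)\chi^2+\kappa\bigr),\qquad
G:=(\chi^2+\kappa)^{\frac p2-1}\bigl((k-p)\chi+((p-1)\chi^2-\kappa)\cos h\bigr).
\]

From now on $z$ is regarded as a radial function on $\R^{k+2}$, and $\B$ is the closed unit ball of $\R^{k+2}$. We have $\chi_\tau=r^2\Delta z-k(\chi-1)$, $(\chi-1)^2=r^2|\nabla z|^2$ and $1-\cos h=r^2\sigma e^z$. Since
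\[
G(\chi,0)=(\chi^2+\kappa)^{\frac p2-1}(\chi-1)\bigl((p-1)\chi+\kappa\bigr),
\]
the function $G(\chi,0)-k(\chi-1)A(\chi)$ vanishes to second order at $\chi=1$. Hence \eqref{e2.4} reads
\begin{equation}\label{e2.5}
z_t=\cF(z):=\sigma^{p-2}\bigl[A(\chi)\Delta z+A_1(\chi)|\nabla z|^2+A_2(\chi)\,\sigma e^z\bigr],
\qquad\chi=1+x\cdot\nabla z,
\end{equation}
with smooth functions $A_1,A_2$. As $A>0$, this is a quasilinear parabolic equation whose coefficients are smooth, also at $x=0$. Condition \eqref{e1.3} on the unit ball becomes
\begin{equation}\label{e2.6}
z_r=-1\qquad\text{for } r=1 .
\end{equation}
Wherever a radial solution $z$ is smooth, $\bu=(\sigma x,1-r^2\sigma e^z)$ is a smooth solution of \eqref{e1.2} with $\nabla\bu\ne0$. Equation \eqref{e2.5} is invariant under
\begin{equation}\label{e2.7}
z\longmapsto z(\lambda x,\lambda^pt)+\log\lambda,\qquad\lambda>0.
\end{equation}
For $r>0$, both \eqref{e2.5} and \eqref{e2.6} are also invariant under $z\mapsto-z-2\log r$, which corresponds to $h\mapsto\pi-h$.

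We use the following standard facts \cite{LSU,Li,Lu}. A smooth radial datum on $\B$ that satisfies \eqref{e2.6} generates a unique maximal {\em classical solution} of \eqref{e2.5}--\eqref{e2.6}. It is radial, of class $C^{2+\gamma,1+\gamma/2}$ up to the initial time, and $C^\infty$ afterwards. It continues as long as its $C^{2+\gamma}(\B)$ norm stays bounded. If it exists on a compact time interval, then so do the solutions with nearby data, and they depend continuously on the data.

A radial solution of \eqref{e2.5}--\eqref{e2.6} is said to have a {\em peak} at time $t_*$ if it is smooth except at $(0,t_*)$ and tends to $+\infty$ at that point. We need Sturm's principle \cite{Ma} in the following form.

\begin{lemma}\label{lem2.1}
Let $z$ be a classical solution on $\B\times[t_0,t]$, and let $\bar z$ be a solution, defined at least on $[t_0,t]$, with a peak at a time $t_*>t_0$, $t_*\neq t$. Put $w:=z-\bar z$.
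\begin{itemize}
\item[{\rm(i)}] If $w(\cdot,t_0)\le0$, then $w(\cdot,t)\le0$.
\item[{\rm(ii)}] If $w(\cdot,t_0)$ is nondecreasing in $r$ and $w(r_1,t)>0$, then $w(r,t)\ge0$ for all $r\ge r_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $w$ as a continuous function from the rectangle $[0,1]\times[t_0,t]$ into $[-\infty,\infty)$. Away from the peak it solves a linear parabolic equation in $\B$ with locally bounded coefficients, and $w_r=0$ for $r=1$. By the maximum principle and Hopf's lemma, every component of $\{w>0\}$ meets the bottom of the rectangle. This proves (i). Likewise, every component of $\{w<0\}$ meets the bottom or contains the peak.

Suppose that $w(r_1,t)>0>w(r_2,t)$ with $r_1<r_2$. A path in $\{w>0\}$ joins $(r_1,t)$ to some point $(r_1',t_0)$. A path in $\{w<0\}$ joins $(r_2,t)$ either to the peak, which lies on the left side, or to a point $(r_2',t_0)$, and then $r_2'<r_1'$. In both cases the two paths cross, which is impossible.
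\end{proof}

\section{A priori estimates for the reduced flow \eqref{e2.5}--\eqref{e2.6}}\label{sec-3}

We first show that pointwise bounds control all derivatives. For $p=1$ the diffusion coefficient $A(\chi)$ decays like $|\chi|^{-3}$, and the gradient bound comes instead from the curvature of the spheres $\{r=\text{const}\}$.

\begin{lemma}\label{lem3.1}
Let $z$ be a classical solution on $\B\times[t_0,t')$, $t'\le t_0+1$, with $\|z(\cdot,t_0)\|_{C^1}\le K$ and
\begin{equation}\label{e3.1}
-K\le z\le K-2\log r .
\end{equation}
Let $0<\eta<1$.
\begin{itemize}
\item[{\rm(i)}] Each derivative of $z$ is bounded on $\{r\ge\eta,\ t\ge t_0+\eta\}$ in terms of $K$ and $\eta$.
\item[{\rm(ii)}] If in addition $z\le K'$ on $\B\times[t_2,t')$ for some $t_2\ge t_0$, then each derivative of $z$ is bounded on $\B\times[t_2+\eta,t')$ in terms of $K$, $K'$ and $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
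By \eqref{e2.3} and \eqref{e3.1}, $e^{-K}\le\sigma\le2e^z$. We first bound $\chi$ on the two regions in question.

\step{Step 1: Bounding $\chi$ for $p>1$.}
We use Kruzhkov's doubling of the space variable \cite{Kr}. Extend $y:=\tau+z$ evenly across $\tau=0$, where $y_\tau=\chi=0$. By \eqref{e2.4}, $y_t=a\,(y_{\tau\tau}+b)$ with $a=\omega A$ and $|b|\le C_0(1+y_\tau^2)$. Consider a rectangle $[\tau_0-1,\tau_0+1]\times[\bar t-\eta,\bar t\,]$ on whose part $\tau\le0$ we have a bound for $|z|$. On it $\operatorname{osc}y\le K_1$, and $a\ge c|y_\tau|^{p-2}$ where $|y_\tau|\ge1$. The constants do not depend on $\tau_0\le0$.

Let $\Gamma:=C_0+1$ and $\psi(d):=\Gamma^{-1}\log(1+d/\delta)$, so that $\psi''=-\Gamma\psi'^2$. Set
\[
\Phi:=y(\tau_1,t)-y(\tau_2,t)-\psi(|\tau_1-\tau_2|)
-K_1\Bigl((\tau_1-\tau_0)^2+(\tau_2-\tau_0)^2+\frac{\bar t-t}\eta\Bigr).
\]
At a positive maximum of $\Phi$, the points $\tau_1\ne\tau_2$ are interior, $t>\bar t-\eta$, and $\psi\le K_1$. Thus $\psi'\ge e^{-\Gamma K_1}/(\Gamma\delta)$ is large when $\delta$ is small. Moreover
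\[
|y_\tau(\tau_i)|=\psi'+O(K_1),\qquad y_{\tau\tau}(\tau_1)\le\psi''+2K_1,\qquad y_{\tau\tau}(\tau_2)\ge-\psi''-2K_1 .
\]
For small $\delta$ this gives $y_t(\tau_1)\le-c\psi'^p$ and $y_t(\tau_2)\ge0$. Hence $0\le\Phi_t\le-c\psi'^p+K_1/\eta<0$, a contradiction. So $\Phi\le0$, and $|\chi(\tau_0,\bar t\,)|\le\psi'(0)$. This covers both (i) and (ii).

\step{Step 2: Bounding $\chi$ for $p=1$.}
Now $A=\kappa(\chi^2+\kappa)^{-3/2}$, $G=\kappa(\chi-\cos h)(\chi^2+\kappa)^{-1/2}$ and $\omega=(r\sin h)^{-1}$. Differentiating \eqref{e2.4} in $\tau$ we get
\[
\chi_t=\omega\bigl[A\chi_{\tau\tau}+A'\chi_\tau^2+G_\chi\chi_\tau+G_h\,\chi\sin h-(1+\chi\cos h)(A\chi_\tau+G)\bigr].
\]
As $|\chi|\to\infty$ we have $A=O(|\chi|^{-3})$, $A'=O(\chi^{-4})$, $G_\chi=O(\chi^{-2})$, $G_h=O(|\chi|^{-1})$ and $G=\kappa\sgn\chi+O(|\chi|^{-1})$. Therefore, at a point where $|\chi_\tau|\le\Gamma\chi^2$, $\chi_{\tau\tau}/\chi\le\Gamma\chi^2$, and $|\chi|$ is large in terms of $\Gamma$,
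\begin{equation}\label{e3.2}
\chi_t/\chi\le2\kappa\omega,\qquad z_t\sgn\chi\ge\kappa\omega/2 .
\end{equation}
Consider
\[
\Phi:=\log|\chi|-\Lambda z\sgn\chi-\ell(t)\,r^{-2},\qquad \Lambda\ge0,\quad\ell\ge0,
\]
on a compact time interval, assuming that $z$ is bounded there if $\Lambda>0$. Since $\chi=1$ for $r=0$ and $\chi=0$ for $r=1$, a sufficiently large supremum of $\Phi$ is attained with $0<r<1$. At that point $|\chi|$ is large and $\ell r^{-2}\le\log|\chi|$. The relations $\Phi_\tau=0$ and $\Phi_{\tau\tau}\le0$ read
\[
\frac{\chi_\tau}\chi=\Lambda(\chi-1)\sgn\chi-\frac{2\ell}{r^2},\qquad
\frac{\chi_{\tau\tau}}\chi\le\frac{\chi_\tau^2}{\chi^2}+\Lambda\chi_\tau\sgn\chi+\frac{4\ell}{r^2}.
\]
So \eqref{e3.2} applies with $\Gamma=\Gamma(\Lambda)$. Unless the point lies at the first time of the interval,
\begin{equation}\label{e3.3}
0\le r^2\Phi_t\le\kappa\sigma^{-1}(2-\Lambda/2)-\ell' .
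\end{equation}
For $\Lambda=0$ and $\ell=3\kappa e^K(t-t_0)$, \eqref{e3.3} is false. Hence $\log|\chi|\le C+C_1r^{-2}$, which is the bound needed in (i). In case (ii) we start at time $t_2$ and take a $C^1$ function $\ell\ge0$ with $\ell(t_2)=C_1$ that vanishes for $t\ge t_2+\eta$. Since $\sigma\le2e^{K'}$, \eqref{e3.3} is again false if $\Lambda$ is large. Thus $|\chi|\le C$ for $t\ge t_2+\eta$.

\step{Step 3: Higher derivatives.}
We apply the preceding steps with a smaller $\eta$. Away from $r=0$, \eqref{e2.4} is then a uniformly parabolic equation in one space variable with bounded gradient, and (i) follows from the H\"older and Schauder estimates of \cite{LSU}. For (ii) it remains to bound $\nabla z$ near $x=0$.

Since $z$ and $\chi$ are bounded, \eqref{e2.5} has the form $z_t=a\Delta z+b$ with $c\le a\le C$ and $|b|\le C(1+|\nabla z|^2)$. So $z$ obeys an interior H\"older estimate \cite[Chapter XI]{Li}. Suppose the gradient bound fails along a sequence $z_j$. Maximize the product of $|\nabla z_j|$ with the parabolic distance to the parabolic boundary of an interior cylinder. This yields points $(x_j,t_j)$ such that $l_j:=|\nabla z_j(x_j,t_j)|\to\infty$ and the functions
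\[
w_j(x,t):=z_j(x_j+x/l_j,\ t_j+t/l_j^2)
\]
satisfy $|\nabla w_j|\le2$ on the backward unit cylinder, with $|\nabla w_j(0,0)|=1$. Now $l_j|x_j|=|\chi-1|$ is bounded, and in the new variables $\chi=1+(l_jx_j+x)\cdot\nabla w_j$. Thus the $w_j$ solve uniformly parabolic quasilinear equations with uniformly smooth coefficients. By \cite[Theorem VI.1.1]{LSU} their gradients are equicontinuous near $(0,0)$. But $\operatorname{osc}w_j\to0$ by the H\"older estimate, a contradiction. The same theorem and Schauder estimates now give (ii).
\end{proof}

The next lemma says that a solution which lies above another one outside a tiny ball cannot later fall far below it.

\begin{lemma}\label{lem3.2}
Let $\bar z$ be a smooth solution on $\B\times[t_2,t_3]$, and let $K,\beta>0$ and $0<r_*\le1$. There is $r_0>0$ with the following property. If $t'\in[t_2,t_3]$, $z\ge-K$ is a classical solution on $\B\times[t',t_3]$, and $z(r,t')\ge\bar z(r,t')$ for $r\ge r_0$, then $z(r_*,t_3)>\bar z(r_*,t_3)-\beta$.
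\end{lemma}

\begin{proof}
Let $w:=\bar z+\eta(\log r-r^2-E)$, where $E:=e^{\Lambda(t-t_2)}$ and $0<\eta\le1$. In $\R^{k+2}$ we have $\Delta\log r=k/r^2$, and passing from $\bar z$ to $w$ changes $\chi$ by at most $\eta$. Hence, wherever $w\ge-K$,
\[
w_t-\cF(w)\le\eta\Bigl(-\Lambda E-\frac{c-C\eta}{r^2}+\frac Cr+CE\Bigr),
\]
with $c,C$ depending only on $K$ and $\bar z$. Fix $\Lambda$ so that the right-hand side is negative whenever $C\eta\le c/2$. Then fix such an $\eta$ with $w(r_*,t_3)>\bar z(r_*,t_3)-\beta$. Finally choose $r_0$ so that $w<-K$ for $r\le r_0$.

Then $w<z$ at time $t'$, and also for $r\le r_0$. A first contact of $w$ and $z$ cannot occur at $r=1$, because $w_r<z_r$ there. It cannot occur in the interior, because $w_t<\cF(w)$ at such a point. So $w<z$.
\end{proof}

\section{Existence of self-similar solutions}\label{sec-4}

The goal of this section is the following result. For $p=2$ it is contained in \cite{Fan,GR}. The oscillating steady state used in Step 1 was found in \cite{DGM} for $p=1$, $k=2$.

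\begin{proposition}\label{prop4.1}
There are radial solutions $Z^1,Z^2$ of \eqref{e2.5}, smooth on $(\R^{k+2}\times\R)\setminus\{(0,0)\}$ and invariant under \eqref{e2.7}, such that $Z^1=Z^2$ for $t\le0$ and $Z^1(0,1)>Z^2(0,1)$.
\end{proposition}

\begin{proof}
For $\mu\in\R$ let $\zeta_\mu$ be the radial solution of $\cF(\zeta)=\mu\chi/p$ with $\zeta(0)=0$. Near $r=0$ it is obtained by solving this equation for $\Delta\zeta$ and applying the contraction principle to $\zeta'(r)=r^{-k-1}\int_0^rs^{k+1}\Delta\zeta\,ds$. It is smooth and depends continuously on $\mu$. The function
\begin{equation}\label{e4.1}
Z(x,t)=\zeta_\mu\bigl(x/|\mu t|^{1/p}\bigr)-\tfrac1p\log|\mu t|,\qquad\mu t<0,
\end{equation}
solves \eqref{e2.5}. It shrinks if $\mu>0$ and expands if $\mu<0$. The angle $h(\tau)$ belonging to $\zeta_\mu$ solves \eqref{e2.2} with left-hand side $\frac\mu pe^{p\tau}q$. Multiplying that equation by $q$, we find
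\begin{equation}\label{e4.2}
H_\tau=\Bigl(\frac\mu pe^{p\tau}-(k-p)V^{\frac p2-1}\Bigr)q^2,\qquad
H:=\frac1pV^{\frac p2-1}\bigl((p-1)q^2-\kappa\sin^2h\bigr).
\end{equation}
Put $\psi:=h-\pi/2$. As a function of $(\psi,q)$, $H$ has a nondegenerate local minimum $H_0$ at the origin.

\step{Step 1: The case $\mu=0$.}
By \eqref{e4.2}, $H$ decreases from $H(-\infty)=0$. For $d>0$ the set $\{0<h<\pi,\ H\le-d\}$ is compact. For $p>1$ this is because $(p-1)q^2\le\kappa\sin^2h$ on it and $|H|\le CV^{p/2}$. For $p=1$ it is because $H=-\kappa\sin^2h/\sqrt V$. So the solution is global, and $(\psi,q)\to0$ by LaSalle's principle. The linearization at the origin is $\psi''+(k-p)\psi'+\kappa\psi=0$, which is a focus by \eqref{e2.1}. Thus the polar angle of $(\psi,q)$ tends to $-\infty$.

\step{Step 2: Small $\mu\ne0$.}
Let $\vartheta:=\tau+\frac1p\log|\mu|$ and $\xi:=e^{p\vartheta}q$. In a small open disc $U$ about the origin of the $(\psi,q)$-plane, the equation becomes
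\[
\psi'=e^{-p\vartheta}\xi,\qquad\xi'=p\xi+e^{p\vartheta}\bigl(a(\psi,q)+b(\psi,q)\,\xi\sgn\mu\bigr),
\]
where $|a|\le C(|\psi|+|q|)$ and $c\le b\le C$. Fix first $N$ and then $\vartheta_0$ large, independently of $\mu$. For $\vartheta\ge\vartheta_0$, as long as the orbit is in $U$, the following hold.
\begin{itemize}
\item[(a)] Where $|\xi|\ge N|\psi|$, the derivatives of $|\xi|$ and of $|\xi|-N|\psi|$ have the strict sign of $\mu$.
\item[(b)] While $|\xi|\le N|\psi|$, we have $|q|=|\psi'|\le Ne^{-p\vartheta}|\psi|\le|\psi|$, and $\psi$ keeps its sign and changes by at most a factor $2$.
\end{itemize}
The orbit never passes through the origin, since that is an equilibrium.

Let $P(\mu)$ be the value of $(\psi,q)$ at $\vartheta_0$. Take $\tau_1$ large. For small $\mu$ the orbit follows that of Step 1 up to $\tau_1$, and so comes close to the origin. In $U$, \eqref{e4.2} gives $(H-H_0)'\le Ce^{p\vartheta}(H-H_0)$, and $e^{p\vartheta}$ is integrable on $(-\infty,\vartheta_0)$. Hence $P(\mu)$ is defined and continuous for $0<|\mu|<\mu_0$, and $P(\mu)\to0$ as $\mu\to0$. The polar angle of $(\psi,q)$ has derivative $-1$ whenever $\psi=0$, so it crosses the levels $\frac\pi2+j\pi$ only downwards. By Step 1, the polar angle of $P(\mu)$ therefore tends to $-\infty$ as $\mu\to0$. Consequently $P(\mu)$ points in any prescribed direction for arbitrarily small $\mu$ of either sign.

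\step{Step 3: Shrinking solutions.}
Let $I_\pm$ be the set of $\mu\in(0,\mu_0)$ such that $\pm\xi>N|\psi|$ at some $\vartheta\ge\vartheta_0$ before the orbit leaves $U$. These sets are open. They are disjoint by (a), and by Step 2 both accumulate at $0$. So there are arbitrarily small $\mu>0$ in neither of them. For such $\mu$, (b) shows that the orbit stays in $U$, that $q\to0$, and that $\psi$ has a limit with $|\psi(\infty)|\le2|P(\mu)|$.

\step{Step 4: Expanding solutions.}
For small $\mu<0$ the orbit stays in $U$, because $H$ decreases. By (a), $|\xi|\le\max\{|\xi(\vartheta_0)|,N\sup|\psi|\}$. Hence $q\to0$, and $\psi(\infty)$ exists and is continuous in $\mu$. If $P(\mu)$ lies on the $\psi$-axis, then $|\xi|\le N|\psi|$ for all $\vartheta\ge\vartheta_0$ by (a). By (b), $\psi(\infty)$ is then nonzero and has the sign of $\psi(\vartheta_0)$. Thus $\psi(\infty)$ changes sign infinitely often as $\mu\nearrow0$. It follows that every sufficiently small number equals $\psi(\infty)$ for at least two negative values of $\mu$.

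\step{Step 5: Matching at $t=0$.}
Choose one positive and two negative values of $\mu$ with the same $\psi(\infty)$, and define $Z^1,Z^2$ by \eqref{e4.1}. Their values at $(0,1)$ differ, and we number them accordingly. For $r>0$ the corresponding functions $h$ and $h_r$ are continuous across $t=0$. So $h$ is a weak solution with bounded gradient of \eqref{e2.2}, which is in divergence form and uniformly parabolic there. By \cite[Chapter V]{LSU} it is smooth across $t=0$.
\end{proof}

\section{Singular solutions of the Neumann problem}\label{sec-5}

We next correct $Z^1$ and $Z^2$ so that they satisfy \eqref{e2.6}. Fix an integer $j\ge2p$ and put $\rho:=(r^{2j}+|t|^{2j/p})^{p/2j}$. This function is comparable to $r^p+|t|$ and is of class $C^3$ away from $(0,0)$. Homogeneity will always refer to the dilations $(x,t)\mapsto(\lambda x,\lambda^pt)$. By \eqref{e2.7}, the functions $Z^i+\frac1p\log\rho$ and $\rho^{1/p}|\nabla Z^i|$ are bounded.

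\begin{proposition}\label{prop5.1}
For all small $\eps>0$ there are solutions $z^1,z^2$ of \eqref{e2.5}--\eqref{e2.6} on $\B\times(-\eps,\eps]$, with a peak at time $0$, such that $z^1=z^2$ for $t\le0$ and
\begin{equation}\label{e5.1}
|z^i-Z^i|+\rho^{1/p}|\nabla(z^i-Z^i)|\le\rho .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be $Z^1$ or $Z^2$, and let $L=a\Delta+\mathbf b\cdot\nabla+a_0$ be the linearization of $\cF$ at $Z$. Its coefficients are smooth away from $(0,0)$ and homogeneous, so that
\[
c\rho^{\frac2p-1}\le a\le C\rho^{\frac2p-1},\qquad|\mathbf b|\le C\rho^{\frac1p-1},\qquad|a_0|\le C\rho^{-1}.
\]
All functions below are radial. All constants are independent of $\eps$ and are chosen to serve both $Z^1$ and $Z^2$. The proof has five steps.

\step{Step 1: Similarity variables.}
For $t<0$ let $y:=x/|t|^{1/p}$ and $s:=-\log|t|$. Then $|t|(\p_t-L)=\p_s-\cL$, where $\cL:=L|_{t=-1}-\frac1py\cdot\nabla$. The radial field $(\mathbf b-y/p)/a$ is a gradient $\nabla\phi$. With $\varpi:=e^\phi/a$ we have
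\[
\cL=\cL_0+a_0,\qquad\cL_0w=\varpi^{-1}\Div(a\varpi\nabla w),\qquad\varpi\le Ce^{-c|y|^p},
\]
and $a_0$ is bounded. The function $\varrho:=(1+|y|^2)^{p/2}$ satisfies $\cL_0\varrho\le C-\varrho/2$ and $a|\nabla\varrho|^2\le C\varrho$. Multiplying the first inequality by $w^2\varpi$, $w\in C_0^\infty$, and integrating by parts gives
\[
\int\varrho\,w^2\varpi\,dy\le C\int\bigl(a|\nabla w|^2+w^2\bigr)\varpi\,dy .
\]
So the Friedrichs extension of $-\cL$ in $L^2(\varpi\,dy)$ has compact resolvent.

\step{Step 2: A barrier.}
Let $\Theta:=\rho+\Lambda t$. Where $\Lambda t\ge-\rho/2$ we have $\rho/2\le\Theta\le(1+\Lambda)\rho$. Since $|\rho_t|+|a\Delta\rho+\mathbf b\cdot\nabla\rho|\le C$ and $a|\nabla\rho|^2\le C\rho$, in that region and for $M\ge1$
\[
(\p_t-L)\Theta^M\ge\Theta^{M-1}\bigl[M\Lambda-CM^2-C(1+\Lambda)\bigr].
\]
Fix $M\ge2C+1$ which is not an eigenvalue of $-\cL$, and then $\Lambda$ so large that the bracket is positive. The excluded region lies in a set $\{t<0,\ |y|\le Y/2\}$. Choose a positive $C^3$ function $\Psi$, homogeneous of degree $pM$, that equals $\Theta^M$ outside $\{t<0,\ |y|\le Y\}$. Then choose a smooth potential $W\ge0$, homogeneous of degree $-p$ and supported in $\{t<0,\ |y|\le2Y\}$, so large on $\{t<0,\ |y|\le Y\}$ that
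\begin{equation}\label{e5.2}
(\p_t-L+W)\Psi\ge c\rho^{M-1}\qquad\text{away from }(0,0).
\end{equation}
Note that $\Psi$ is comparable to $\rho^M$, and that $\Psi_r>0$ for $r=1$ and small $|t|$.

\step{Step 3: The damped problem.}
Let $D:=(\B\times[-\eps,\eps])\setminus\{(0,0)\}$ and $D^-:=D\cap\{t<0\}$. With $v^\lambda(x,t):=v(\lambda x,\lambda^pt)$ and $\gamma=\frac12$, define
\[
\|v\|_{\cX}:=\sup_{\lambda>0}\lambda^{-pM}\|v^\lambda\|_{C^{2+\gamma,1+\gamma/2}},\qquad
\|f\|_{\cY}:=\sup_{\lambda>0}\lambda^{p-pM}\|f^\lambda\|_{C^{\gamma,\gamma/2}} .
\]
The H\"older norms are taken over the part of the shell $\{\frac12\le\rho\le2\}$ on which the rescaled function is defined. For $f\in\cY(D)$ consider
\begin{equation}\label{e5.3}
(\p_t-L+W)v=f\ \text{ in }D,\qquad v_r=0\ \text{ for }r=1,\qquad v=v_0\ \text{ for }t=-\eps,
\end{equation}
where $v_0\in\cX(D^-)$ satisfies the boundary condition. Solve this problem on $\{\delta<r<1\}$ with $v=0$ for $r=\delta$. By \eqref{e5.2} and the maximum principle, $|v|\le C(\|f\|_\cY+\|v_0\|_\cX)\Psi$. Let $\delta\to0$. For $t\neq0$ the axis $x=0$ is removable for bounded solutions, since $k+2\ge3$. Schauder estimates on the shells then give a solution of \eqref{e5.3} with
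\[
\|v\|_\cX\le C\bigl(\|f\|_\cY+\|v_0\|_\cX\bigr).
\]
On $D^-$ it is the unique classical solution, and the same estimate holds for the problem posed on $D^-$ alone.

\step{Step 4: Removing the damping.}
Let $f\in\cY(D^-)$ with $\|f\|_\cY\le1$, and let $v_1$ solve \eqref{e5.3} on $D^-$ with $v_0=0$. We look for $w$ with $(\p_t-L)w=Wv_1$ on $\R^{k+2}\times[-\eps,0)$, that is,
\[
w_s=\cL w+g\quad\text{for }s\ge s_0:=-\log\eps,\qquad g:=|t|Wv_1 .
\]
Here $g$ is supported in $|y|\le2Y$ and $|g|\le Ce^{-Ms}$. Let $\Pi$ be the spectral projection of $-\cL$ onto the eigenvalues below $M$. It has finite rank, so there is a finite-dimensional space $\mathcal E\subset C_0^\infty$ that $\Pi$ maps isomorphically onto the range of $\Pi$. Choose $w(s_0)\in\mathcal E$ with
\[
\Pi w(s_0)=-\int_{s_0}^\infty e^{(s_0-s)\cL}\,\Pi g(s)\,ds .
\]
Duhamel's formula, applied separately to $\Pi w$ and $(I-\Pi)w$, gives $\|w(s)\|_{L^2(\varpi)}\le Ce^{-Ms}$. Take $Y'\ge2Y$ such that the elements of $\mathcal E$ are supported in $|y|\le Y'$. Local parabolic estimates give $|w|\le C\Psi$ for $|y|\le Y'$. For $|y|\ge Y'$, $w$ solves the homogeneous equation with zero initial values, and $\Psi$ is a supersolution of polynomial growth. Testing with $(\pm w-C\Psi)_+\varpi$ and using Gronwall's lemma, we obtain $|w|\le C\Psi$ everywhere. By Schauder estimates, $\|w\|_{\cX(D^-)}\le C$.

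Let $\eta(r)$ be a cutoff function equal to $1$ for $r\le\frac14$ and to $0$ for $r\ge\frac12$. For small $\eps$,
\[
(\p_t-L)(v_1+\eta w)=f-[L,\eta]w .
\]
On $\{\frac18\le r\le1\}$ the function $w$ is a bounded solution, with zero initial values, of a homogeneous equation with smooth coefficients. So on $\{\frac14\le r\le\frac12\}$ all its derivatives are bounded, and $w$ and its space derivatives are $O(\eps)$. Hence $\|[L,\eta]w\|_\cY\le C\eps^{1/2}$. The construction is linear in $f$. A Neumann series therefore yields a bounded right inverse $S^-:\cY(D^-)\to\cX(D^-)$ of $\p_t-L$ that respects the condition $v_r=0$ for $r=1$.

For $f\in\cY(D)$, let $Sf$ solve \eqref{e5.3} with right-hand side $f+WS^-f$ and $v_0=S^-f$. By uniqueness, $Sf=S^-f$ on $D^-$. Thus $(\p_t-L)Sf=f$ on $D$ and $\|Sf\|_\cX\le C\|f\|_\cY$.

\step{Step 5: The nonlinear problem.}
Let $\mathcal N(v):=\cF(Z+v)-\cF(Z)-Lv$. By \eqref{e2.7}, and since $\rho$ is bounded on $D$,
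\[
\|\mathcal N(v)-\mathcal N(\tilde v)\|_\cY\le C\bigl(\|v\|_\cX+\|\tilde v\|_\cX\bigr)\|v-\tilde v\|_\cX
\]
on the unit ball of $\cX$. The boundary defect $g_1(t):=-1-Z_r(1,t)$ is smooth. It vanishes at $t=0$, because $Z(\cdot,0)+\log r$ is constant. Take $\eta_1\in C_0^\infty(-1,1)$ with $\eta_1'(0)=1$ and set $v_b:=g_1(t)\sqrt\eps\,\eta_1((r-1)/\sqrt\eps)$. Then $\p_rv_b=g_1$ for $r=1$, and $\|v_b\|_\cX\le C\eps^{1/4}$. For small $\eps$ the map
\[
v\longmapsto v_b+S\bigl(\mathcal N(v)-(\p_t-L)v_b\bigr)
\]
is a contraction on a ball of radius $C\eps^{1/4}$ in $\cX(D)$. If $v$ is its fixed point, then $z=Z+v$ solves \eqref{e2.5}--\eqref{e2.6}, satisfies \eqref{e5.1}, and is smooth on $D\cap\{t>-\eps\}$. The restrictions to $D^-$ of the iterates starting from $0$ involve only $Z|_{t<0}$. Hence $z^1=z^2$ for $t\le0$.
\end{proof}

\section{Ill-posedness of the flow: the case $m>p$}\label{sec-6}

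The solutions we construct belong to the following restrictive class.

\begin{definition}\label{def6.1}
A map $\bu:\Omega_T\to S^{n-1}$ is an {\em energy solution} of \eqref{e1.2}--\eqref{e1.4} if
\begin{itemize}
\item[(i)] $\bu\in C([0,T];W^{1,p}(\Omega,\R^n))\cap H^1((0,T);L^2(\Omega,\R^n))$, $\bu(0)=\bu_0$, and $\nabla\bu\ne0$ a.e.;
\item[(ii)] $\int_{\Omega_T}\bigl\{\bu_t\cdot\bv+|\nabla\bu|^{p-2}\nabla\bu\cdot\nabla\bv-|\nabla\bu|^p\bu\cdot\bv\bigr\}\,dx\,dt=0$ for all $\bv\in C^1(\overline\Omega_T,\R^n)$;
\item[(iii)] $E_p(\bu(s))+\int_0^s\|\bu_t\|_{L^2}^2\,dt=E_p(\bu_0)$ for all $s\in[0,T]$.
\end{itemize}
It is called a {\em smooth solution} if it belongs to $C^\infty(\overline\Omega_T)$ and its gradient vanishes nowhere.
\end{definition}

For $p=1$ an energy solution has no jump part and no Cantor part. It is therefore a $BV$ solution in the sense of \cite{BFP}, with the tensor field $\nabla\bu/|\nabla\bu|$, and the jump condition of \cite{GMM} is void for it. We can now state our first main result.

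\begin{theorem}\label{thm6.1}
Let $1\le p<\infty$, let $k$ satisfy \eqref{e2.1}, and let $m\ge k$ and $n\ge k+1$. Let $\Omega=B^k\times(0,1)^{m-k}$, where $B^k$ is the unit ball of $\R^k$. There exist $0<T_*<T$, a map $\bu_0\in C^\infty(\overline\Omega,S^{n-1})$, and pairwise different energy solutions $\bu^\beta$, $0<\beta<\beta_0$, of \eqref{e1.2}--\eqref{e1.4} with the following properties, where $\Sigma:=\{x_1=\dots=x_k=0,\ t=T_*\}$.
\begin{itemize}
\item[{\rm(i)}] Each $\bu^\beta$ is of class $C^\infty$, with nonzero gradient, on $\overline\Omega_T\setminus\Sigma$.
\item[{\rm(ii)}] The $\bu^\beta$ coincide for $t\le T_*$, and $c\le(T_*-t)^{1/p}\|\nabla\bu^\beta(t)\|_{L^\infty}\le C$ for $t<T_*$.
\item[{\rm(iii)}] For each $\beta$ there are smooth solutions $\bu^{\beta,j}$ on $\overline\Omega_T$ such that, as $j\to\infty$,
\[
\bu^{\beta,j}(0)\to\bu_0\ \text{ in }C^\infty(\overline\Omega),\qquad
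\bu^{\beta,j}\to\bu^\beta\ \text{ in }C^\infty_{\rm loc}(\overline\Omega_T\setminus\Sigma)\text{ and in }C([0,T];L^2(\Omega)).
\]
\end{itemize}
For $1\le p<2$ this applies to maps from the unit disc into $S^2$, and then $\Sigma$ is a single point.
\end{theorem}

\begin{proof}
It suffices to treat $m=k$ and $n=k+1$. The general case follows by adding variables on which nothing depends and components that vanish. The proof is divided into five steps.

\step{Step 1: A family of perturbed data.}
By \eqref{e5.1} there is $K_0$, independent of $\eps$, with $-K_0\le z^i\le K_0-2\log r$. Fix $\eps<\frac12$ so small that Proposition \ref{prop5.1} applies and that the classical solution $\underline z$ with datum $-K_0-3-r^2/2$ at time $t_0:=-\eps/2$ exists up to time $\eps$. For $t>0$ the difference $Z^1(0,t)-Z^2(0,t)$ is a positive constant. So by \eqref{e5.1} we can fix $t_1\in(0,\eps)$ and $r_*\in(0,1)$ with
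\[
\beta_0:=z^1(r_*,t_1)-z^2(r_*,t_1)>0 .
\]
Fix $\beta\in(0,\beta_0)$ and $\delta\in(0,1)$. For $\theta\in[-2,2]$ let $z_\theta$ be the maximal classical solution with
\[
z_\theta(r,t_0)=z^1(r,t_0)+\delta(\theta-\cos\pi r).
\]
Comparison with $\underline z$ and with $-\underline z-2\log r$, which is infinite on the axis, shows that
\begin{equation}\label{e6.1}
-K\le z_\theta\le K-2\log r
\end{equation}
for $t\le t_1$, as long as $z_\theta$ exists. Here $K$ is independent of $\delta$ and $\theta$. By Lemma \ref{lem3.1}, $z_\theta$ exists on $[t_0,t_1]$ provided it stays bounded above.

Consider also the delayed solution $\hat z(\cdot,t):=z^1(\cdot,t-d)$, where $0<d<\min\{t_1,\eps/4\}$. It has a peak at time $d$. The function $(z^1-\hat z)(\cdot,t_0)$ is $O(d)$ in $C^2$, and its $r$-derivative vanishes at $r=0$ and $r=1$. That derivative is therefore bounded by $Cd\sin\pi r$. We fix $d=d(\delta)$ so small that
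\begin{equation}\label{e6.2}
(z_\theta-z^1)(\cdot,t_0)\ \text{ and }\ (z_\theta-\hat z)(\cdot,t_0)\ \text{ are nondecreasing in $r$ for all $\theta$,}
\end{equation}
and that both are negative for $\theta=-2$. Define
\[
J:=\bigl\{\theta\in[-2,2];\ z_\theta\text{ exists on }[t_0,t_1]\text{ and }z_\theta(r_*,t_1)\le z^1(r_*,t_1)-\beta\bigr\}.
\]

By Lemma \ref{lem2.1}(i), $z_{-2}\le\min\{z^2,\hat z\}$. This minimum is bounded, because the two peaks occur at different times. So $z_{-2}$ exists on $[t_0,t_1]$, and $-2\in J$ since $\beta<\beta_0$. On the other hand $z_2\ge z^1$ for $t<0$, so $z_2$ cannot exist up to time $0$. Thus $2\notin J$.

\step{Step 2: Uniform bounds on $J$.}
Let $\theta\in J$ and $0<t_2<t_1$. Let $r_0$ be the radius given by Lemma \ref{lem3.2} for $z^1$ on $[t_2,t_1]$ and for $K,\beta,r_*$. Suppose that $z_\theta>z^1$ at a point $(r_1,t')$ with $r_1\le r_0$ and $t_2\le t'\le t_1$. By \eqref{e6.2} and Lemma \ref{lem2.1}(ii), $z_\theta(r,t')\ge z^1(r,t')$ for $r\ge r_0$. Lemma \ref{lem3.2} then contradicts $\theta\in J$. Hence $z_\theta\le z^1$ for $r\le r_0$ and $t_2\le t\le t_1$. Together with \eqref{e6.1} this gives
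\begin{equation}\label{e6.3}
z_\theta\le K_1(t_2,\beta)\quad\text{on }\B\times[t_2,t_1],\qquad\text{uniformly in $\delta$ and $\theta\in J$.}
\end{equation}

We now use the delayed solution to carry this bound back across time $0$. Since $\hat z$ has a peak at time $d$, there are $r_3>0$ and $t_3\in(d/2,d)$ with $\hat z(r_3,t_3)\ge K_1(d/2,\beta)+1$. By \eqref{e6.3},
\[
z_\theta(r_3,t_3)\le\hat z(r_3,t_3)-1\qquad\text{for all }\theta\in J .
\]
The solution $\hat z$ is smooth on $\B\times[t_0,t_3]$. So the preceding argument applies on $[t_0,t_3]$, with $\hat z,1,r_3$ in place of $z^1,\beta,r_*$. It gives $r_0'>0$, independent of $\theta\in J$, such that $z_\theta\le\hat z$ for $r\le r_0'$ and $t_0\le t\le t_3$. Combining this with \eqref{e6.1} and \eqref{e6.3}, we obtain
\begin{equation}\label{e6.4}
z_\theta\le K_2(\delta,\beta)\quad\text{on }\B\times[t_0,t_1],\qquad\text{uniformly in $\theta\in J$.}
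\end{equation}

\step{Step 3: Shooting.}
Let $\theta$ be a limit of points of $J$. By continuous dependence, $z_\theta$ satisfies \eqref{e6.4} as long as it exists. Hence it exists on $[t_0,t_1]$, and $\theta\in J$. So $J$ is compact, and $\theta_*:=\max J<2$. Solutions with $\theta$ slightly larger than $\theta_*$ still exist on $[t_0,t_1]$, but such $\theta$ are not in $J$. Therefore the classical solution $w_\delta:=z_{\theta_*}$ satisfies
\begin{equation}\label{e6.5}
w_\delta(r_*,t_1)=z^1(r_*,t_1)-\beta .
\end{equation}

\step{Step 4: Passing to the limit as $\delta\to0$.}
By continuous dependence, $w_\delta\to z^1$ uniformly on $\B\times[t_0,-\eta]$ for each small $\eta>0$. In view of this, \eqref{e6.1} and \eqref{e6.3}, Lemma \ref{lem3.1} bounds all derivatives of $w_\delta$ on each compact subset of $(\B\times(t_0,t_1])\setminus\{(0,0)\}$, uniformly for small $\delta$. Along a sequence $\delta_j\to0$, the $w_{\delta_j}$ thus converge smoothly on these sets to a solution $w^\beta$. It equals $z^1$ for $t\le0$ and satisfies \eqref{e6.5}. In particular, different values of $\beta$ give different solutions.

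Translate time so that $t_0/2$, $0$ and $t_1$ become $0$, $T_*$ and $T$. Let $\bu^{\beta,j}$ and $\bu^\beta$ be the maps that correspond to $w_{\delta_j}$ and $w^\beta$, and let $\bu_0$ be the common initial value of the $\bu^\beta$. Then (i) and (iii) hold; the convergence in $C([0,T];L^2)$ follows because the maps are bounded. Property (ii) follows from \eqref{e5.1} and the formula $|\nabla\bu|=\sigma\sqrt{\chi^2+\kappa}$.

\step{Step 5: The energy identity.}
Write $\bu=\bu^\beta$. For $t\le T_*$ we have $|\nabla\bu|\le C/r$, and this bound is in $L^p(B^k)$ because $p<k$. So $E_p(\bu(s))\to E_p(\bu(T_*))$ as $s\nearrow T_*$. For $s<T_*<t$,
\[
E_p(\bu(t))=\lim_jE_p(\bu^{\beta,j}(t))\le\lim_jE_p(\bu^{\beta,j}(s))=E_p(\bu(s)).
\]
Hence $E_p(\bu(t))\le E_p(\bu(T_*))$, and by Fatou's lemma the energy is continuous at $T_*$. Since $\nabla\bu(t)\to\nabla\bu(T_*)$ a.e.\ as $t\to T_*$, it follows that $\bu\in C([0,T];W^{1,p})$. On $[0,T_*)$ and on $(T_*,T]$ the map $\bu$ is a classical solution and satisfies the energy identity. The continuity at $T_*$ now yields $\bu_t\in L^2(\Omega_T)$ and all the conditions of Definition \ref{def6.1}.
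\end{proof}

\begin{corollary}\label{cor6.1}
In the setting of Theorem \ref{thm6.1}, the following hold.
\begin{itemize}
\item[{\rm(i)}] The map that assigns smooth solutions on $\overline\Omega_T$ to their initial data has no extension to $\bu_0$ that is continuous from $C^\infty(\overline\Omega)$ into $L^2(\Omega_T)$.
\item[{\rm(ii)}] Let $\mathcal S_l:C^\infty(\overline\Omega,S^{n-1})\to L^2(\Omega_T,\R^n)$, $l\ge1$, be any approximation scheme such that $\mathcal S_l\bv(0)\to\bv$ for every smooth solution $\bv$. Then for each $\beta$ there are data $\bv_{0,l}\to\bu_0$ in $C^\infty(\overline\Omega)$ with $\mathcal S_l\bv_{0,l}\to\bu^\beta$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem \ref{thm6.1}(iii). For (ii), take $\bv_{0,l}=\bu^{\beta,j(l)}(0)$, where $j(l)\to\infty$ sufficiently slowly.
\end{proof}

\begin{remark}\label{rem6.1}
(a). The $\bu^\beta$ are smooth at every time but one, and continuous in $W^{1,p}$. They therefore also satisfy the local energy identity and the identity for inner variations. Neither can serve as a selection principle.

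(b). The theorem shows in particular that the regular $1$-harmonic flow of \cite{GLM1} can blow up under Neumann conditions on a convex domain.

(c). The datum $\bu_0$ is special, and we do not claim that nonuniqueness is generic. For $p=2$ the evidence in \cite{BB} suggests that it is not generic among rotationally symmetric maps. Also, the range of $\bu_0$ covers a hemisphere, so the theorem does not decide uniqueness within a hyperoctant.
\end{remark}

\section{Well-posedness of the flow: the case $m=p=1$}\label{sec-7}

In this section $\Omega=I=(0,1)$, and the notation is independent of the previous sections. For $\bv\in BV(I,S^{n-1})$ let $D^d\bv$ be the diffuse part of its derivative, and let
\[
\mu_\bv:=|D^d\bv|+\sum_x\operatorname{dist}_{S^{n-1}}\bigl(\bv^-(x),\bv^+(x)\bigr)\,\delta_x .
\]
The energy of $\bv$ is its length $\mu_\bv(I)$. On every open set, $\mu_\bv$ is lower semicontinuous with respect to $L^2$ convergence. The map $\bv$ has no antipodal jumps exactly when all atoms of $\mu_\bv$ are smaller than $\pi$.

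\begin{definition}\label{def7.1}
A map $\bu\in H^1((0,T);L^2(I,\R^n))\cap L^\infty((0,T);BV(I,S^{n-1}))$ is a {\em $BV$ solution} if, for a.e.\ $t$, $\bu(t)$ has no antipodal jumps and there is $\bz\in BV(I,\R^n)$ such that
\begin{itemize}
\item[(i)] $|\bz|\le1$ and $\bz\cdot\bu=0$ in $I$, and $\bz=0$ on $\p I$;
\item[(ii)] $D^d\bu=\bz\,|D^d\bu|$ and $D^d\bz=\bu_t\,dx-\bu\,|D^d\bu|$;
\item[(iii)] $\bz$ jumps only where $\bu$ does, and there $\bz^\pm$ are the unit tangents at $\bu^\pm$ of the shortest arc from $\bu^-$ to $\bu^+$.
\end{itemize}
\end{definition}

These are the conditions of \cite[Definition 1.1]{GLM2} for the sphere; the normal part of $D^d\bz$ is found by differentiating $\bz\cdot\bu=0$. By \cite[Theorem 1.3]{GLM2}, every $\bu_0\in BV(I,S^{n-1})$ without antipodal jumps is the initial value of a $BV$ solution with
\begin{equation}\label{e7.1}
\mu_{\bu(t)}\le\mu_{\bu_0},\qquad\int_0^T\|\bu_t\|_{L^2}^2\,dt\le\mu_{\bu_0}(I).
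\end{equation}
The first inequality is stated there for a.e.\ $t$, and extends to all $t$ by lower semicontinuity.

We extend $\bu$ and $\mu_\bu$ evenly, and $\bz$ oddly, with period $2$. We say that a measure $\mu$ on $\R$ is {\em $(d,\ell)$-small} if $\mu(J)\le d$ for every closed interval $J$ of length $\ell$.

\begin{lemma}\label{lem7.1}
Let $\bu,\bv$ be $BV$ solutions such that $\mu:=\mu_{\bu(t)}+\mu_{\bv(t)}$ is $(d,\ell)$-small for a.e.\ $t$, where $d<2\pi$. Put $Y:=\int_0^2|\bu-\bv|^2dx$ and $F:=\int_0^2(|\bu_t|^2+|\bv_t|^2)\,dx$. Then
\begin{equation}\label{e7.2}
Y'\le C(d,\ell)\,(1+F)\,Y\log\frac{32}Y\qquad\text{for a.e.\ $t$ with $Y(t)>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and let $\bz,\by$ be the fields belonging to $\bu,\bv$. All integrals are taken over one period.

\step{Step 1: Identities for the pair.}
Use $s=x+\mu((0,x))$ as a new variable, filling in the jumps with shortest arcs and their unit tangents. All four maps become absolutely continuous in $s$, and
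\[
\bu'=\alpha\bz,\qquad\bz'=-\alpha\bu+\bu_t\,x',\qquad\bv'=\beta\by,\qquad\by'=-\beta\bv+\bv_t\,x',
\]
where $\alpha,\beta,x'\ge0$ and $\nu:=\alpha+\beta=1-x'$. Set
\[
a:=\bz\cdot\bv,\qquad b:=\bu\cdot\by,\qquad c:=\bu\cdot\bv,\qquad e:=\bz\cdot\by,
\]
\[
P:=a+b,\qquad N:=(1-c)(1+e)+ab,\qquad M:=(1+c)(1-e)+ab .
\]
Then $N-M=2(e-c)$, and direct differentiation gives
\begin{equation}\label{e7.3}
P'=\tfrac12(N-M)\,\nu+(\bu_t\cdot\bv+\bu\cdot\bv_t)\,x',\qquad N'=-P\nu+G\,x',
\end{equation}
where $G:=(1-c)(\bu_t\cdot\by+\bz\cdot\bv_t)+b\,\bu_t\cdot\bv+a\,\bu\cdot\bv_t$. Integrating the first identity we get
\begin{equation}\label{e7.4}
\frac{dY}{dt}=\int(N-M)\,\nu\,ds .
\end{equation}

We claim that
\begin{equation}\label{e7.5}
0\le N\le|\bu-\bv|^2,\qquad M\ge0,\qquad P^2\le NM .
\end{equation}
This is clear if $\bv=\pm\bu$. Otherwise let $z_1,y_1$ be the components of $\bz,\by$ along the shortest arc from $\bu$ to $\bv$, and let $w$ be the scalar product of their components orthogonal to both $\bu$ and $\bv$. Then $a=z_1\sqrt{1-c^2}$, $b=-y_1\sqrt{1-c^2}$ and $e=cz_1y_1+w$. Hence
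\[
N=(1-c)(1-z_1y_1+w),\qquad M=(1+c)(1-z_1y_1-w),\qquad P^2=(1-c^2)(z_1-y_1)^2 .
\]
Now \eqref{e7.5} follows from $|z_1y_1|+|w|\le1$ and $w^2\le(1-z_1^2)(1-y_1^2)=(1-z_1y_1)^2-(z_1-y_1)^2$.

\step{Step 2: A Riccati weight.}
Let $\Lambda(s):=\int_0^s\nu$. By hypothesis, $|\Lambda(s)-\Lambda(\tilde s)|\le d+\frac d\ell|x(s)-x(\tilde s)|$. Therefore the function
\[
g(x):=\inf_{\tilde s\in\R}\Bigl\{\Lambda(\tilde s)+\frac d2+\frac d\ell\,|x-x(\tilde s)|\Bigr\}
\]
is finite and Lipschitz, and $\phi(s):=\Lambda(s)-g(x(s))$ is periodic with $|\phi|\le d/2$ and $|\phi'-\nu|\le\frac d\ell x'$. Fix $\theta\in(\frac d{2\pi},1)$ and put $\lambda:=\theta\tan\frac\phi{2\theta}$. This function is bounded, and $2\lambda'=(1+\lambda^2/\theta^2)\phi'$. By \eqref{e7.5}, $2\lambda P\le\theta^2M+\lambda^2N/\theta^2$. Using \eqref{e7.3} we obtain
\[
(N-\theta^2M)\,\nu\le2(\lambda N)'+C(N+|G|)\,x' .
\]
Integration and \eqref{e7.4} give
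\[
\frac{dY}{dt}+(1-\theta^2)\int M\nu\,ds\le CY+C\int|G|\,dx .
\]
On the other hand, by \eqref{e7.3} and \eqref{e7.5}, $\sup N\le Y+\int\sqrt{NM}\,\nu\,ds+\int|G|\,dx$. Since $\int\nu\,ds\le C$, this implies $\sup N\le C(Y+\int M\nu\,ds+\int|G|\,dx)$. Consequently
\begin{equation}\label{e7.6}
\frac{dY}{dt}+C^{-1}\sup N\le CY+C\int|G|\,dx .
\end{equation}

\step{Step 3: Estimating $G$.}
We have $G=0$ where $\bu=\bv$. Elsewhere let $R$ be the reflection of $\R^n$ that exchanges $\bu$ and $\bv$. Put $h_\bu:=\frac12(1-|\bz|^2)$ and $h_\bv:=\frac12(1-|\by|^2)$. These are absolutely continuous functions of $x$, with $\p_xh_\bu=-\bu_t\cdot\bz$ and $\p_xh_\bv=-\bv_t\cdot\by$. Since $\bz,\bu_t\perp\bu$ and $\by,\bv_t\perp\bv$,
\begin{align*}
N&=(1-c)(1+\bz\cdot R\by)=(1-c)\bigl(\tfrac12|\bz+R\by|^2+h_\bu+h_\bv\bigr),\\
G&=(1-c)(\bu_t\cdot R\by+\bz\cdot R\bv_t)=(1-c)\bigl((\bu_t+R\bv_t)\cdot(\bz+R\by)+\p_xh_\bu+\p_xh_\bv\bigr).
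\end{align*}
The first term of $G$ is bounded by $|\bu-\bv|\sqrt N\,(|\bu_t|+|\bv_t|)$. The derivative $\p_xh_\bu$ vanishes a.e.\ outside the open set $\{h_\bu>0\}$. On each component of this set $\bu$ is constant. For a.e.\ $t$, so is $\bu_t$. Indeed, for a.e.\ pair $(x,\tilde x)$ the derivative of $t\mapsto\bu(x,t)-\bu(\tilde x,t)$ vanishes a.e.\ on the zero set of this function, and Fubini's theorem applies.

If the component is $\R$, then $\bz$ is affine and periodic, so $\p_xh_\bu=0$. On a component $(x_0,x_0+l)$ the field $\bz$ is affine and has unit length at both ends. Thus
\[
h_\bu=\tfrac12|\bu_t|^2(x-x_0)(x_0+l-x),\qquad|\p_xh_\bu|\le\tfrac12|\bu_t|^2l .
\]
Let $0<\eta\le\frac14$. The two end pieces of length $\eta l$ contribute at most $C\eta|\bu_t|^2l$ to $\int(1-c)|\p_xh_\bu|\,dx$. On the middle piece we use
\[
(1-c)|\p_xh_\bu|\le|\bu-\bv|\sqrt N\,\frac{|\p_xh_\bu|}{\sqrt{h_\bu}},\qquad
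\int\frac{|\p_xh_\bu|^2}{h_\bu}\,dx\le|\bu_t|^2\,l\log\frac1\eta .
\]
Summing over the components, and treating $\bv$ in the same way, we find
\[
\int|G|\,dx\le C\Bigl(FY\log\frac1\eta\ \sup N\Bigr)^{1/2}+C\eta F .
\]
Take $\eta=Y/32\le\frac14$, insert this into \eqref{e7.6}, and absorb $\sup N$ by Young's inequality. This gives \eqref{e7.2}.
\end{proof}

Our second main result follows.

\begin{theorem}\label{thm7.1}
Let $m=p=1$, $n\ge2$ and $T>0$, and let $\bu_0\in BV(I,S^{n-1})$ have no antipodal jumps. Then there is exactly one $BV$ solution $\bu$ with $\bu(0)=\bu_0$ whose energy is nonincreasing on $[0,T]$. If $\bv_0$ is another such datum and $\mu_{\bu_0}+\mu_{\bv_0}$ is $(d,\ell)$-small with $d<2\pi$, then the corresponding solutions satisfy
\begin{equation}\label{e7.7}
\sup_{0\le t\le T}\|\bu(t)-\bv(t)\|_{L^2(I)}\le4\,\|\bu_0-\bv_0\|_{L^2(I)}^\gamma,\qquad\gamma=\gamma(d,\ell,T)>0 .
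\end{equation}
Such $d$ and $\ell$ exist for any two data without antipodal jumps.
\end{theorem}

\begin{proof}
A locally finite periodic measure whose atoms are smaller than $\pi$ is $(d_0,2\ell)$-small for some $d_0<\pi$ and $\ell>0$. This gives the last assertion. By Osgood's argument, \eqref{e7.2} implies
\begin{equation}\label{e7.8}
\frac{Y(t)}{32}\le\Bigl(\frac{Y(t_0)}{32}\Bigr)^{\gamma},\qquad\gamma=\exp\Bigl(-C\int_{t_0}^t(1+F)\Bigr),
\end{equation}
also when $Y(t_0)=0$. Hence \eqref{e7.7} holds for solutions that satisfy \eqref{e7.1}.

Let $\bu$ be such a solution. Restart the flow from $\bu(t_0)$ at any time $t_0$, using \eqref{e7.1}. Both length measures are bounded by $\mu_{\bu_0}$, so by \eqref{e7.8} the restarted solution equals $\bu$. Thus the energy of $\bu$ is nonincreasing.

Now let $\bv$ be any $BV$ solution with datum $\bu_0$ and nonincreasing energy. Let $[0,t_0]$ be the largest interval on which $\bv=\bu$, and suppose that $t_0<T$. As $t\searrow t_0$ we have $\bv(t)\to\bu(t_0)$ in $L^2$, while $\mu_{\bv(t)}(I)\le\mu_{\bu(t_0)}(I)$. By lower semicontinuity, $\mu_{\bv(t)}$ converges weakly$*$ to $\mu_{\bu(t_0)}\le\mu_{\bu_0}$. Let $\mu_{\bu_0}$ be $(d_0,2\ell)$-small with $d_0<\pi$, and let $d_0<d_1<\pi$. For $t$ close to $t_0$ we then have $\mu_{\bv(t)}(J)\le d_1$ for any given finite family of closed intervals $J$ of length $2\ell$. Hence $\mu_{\bv(t)}$ is $(d_1,\ell)$-small for these $t$. So Lemma \ref{lem7.1} applies on an interval to the right of $t_0$, and \eqref{e7.8} gives $\bv=\bu$ there. This contradicts the choice of $t_0$.
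\end{proof}

\begin{remark}\label{rem7.1}
(a). Antipodal jumps cannot be admitted. For orthonormal vectors $\mathbf e,\mathbf e'$, the map $\bu=\sgn(x-\frac12)\,\mathbf e\cos2t+\mathbf e'\sin2t$ is a $BV$ solution with decreasing energy for $t<\pi/4$, and its initial value does not depend on $\mathbf e'$.

(b). Estimate \eqref{e7.7} holds with a uniform exponent on bounded subsets of $C^1(\overline I,S^{n-1})$. By Corollary \ref{cor6.1}, on the domains of Theorem \ref{thm6.1} there is no modulus of continuity at all, even on bounded subsets of $C^\infty$. For $n\ge3$, the $1$-harmonic map heat flow thus passes from well-posedness to ill-posedness exactly between $m=1$ and $m=2$.
\end{remark}

\end{document}
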